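\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf Optimal Exponents in Sobolev Inequalities\\[1mm] via Projection Averages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} The sharp $L^p$ Sobolev inequalities of Kniefacz and Schuster use a mean of order $-n$ of norms of $i$-dimensional gradient projections. They are known for norms which are support functions of $L^p$ zonoids. For an \emph{arbitrary} norm, the optimal order is shown to be $-(1+o(1))\,n/m$ as $n\to\infty$, where $m\le1$ is the largest eigenvalue of a moment matrix of the norm. The error term is uniform over all norms on $\R^i$. In particular, a question of Kniefacz and Schuster has an affirmative answer for every norm in all sufficiently large dimensions. For the Euclidean norm the optimal order is exactly $-ni$. For $p=1$, the order $-(n-1)/(8m)$ is admissible for every norm in every dimension.
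\end{quote}

\section{Introduction}

Several strong forms of the Sobolev inequality arise in the same way: the gradient is measured along each subspace of a given dimension, and the results are combined by a mean of negative order. Their common starting point is the sharp inequality
\begin{equation}\label{sob}
\|\nabla f\|_p\ge a_{n,p}\,\|f\|_{p^*},\qquad 1\le p<n,\quad p^*=\frac{np}{n-p},
\end{equation}
for $f$ in the space $\dot W^{1,p}(\R^n)$ of $L^{p^*}$ functions with gradient in $L^p$. For $p>1$, the optimal constant $a_{n,p}$ is due to Aubin \cite{Au} and Talenti \cite{Ta}, and the non-zero extremals are the functions $\pm(a+b\|x-x_0\|^{p/(p-1)})^{1-n/p}$ with $a,b>0$; see \cite{CNV}. For $p=1$ we also admit $f\in BV(\R^n)$, and read $\int g(\nabla f)\,dx$ as $\int g(dDf/d|Df|)\,d|Df|$. The extremals are then the multiples of characteristic functions of balls.

Zhang \cite{Zh} and Lutwak, Yang, and Zhang \cite{LYZ02} replaced the left-hand side of \eqref{sob} by a mean of order $-n$ of the $L^p$ norms of the directional derivatives. Haberl and Schuster \cite{HS} did the same for projections of the gradient onto hyperplanes, and Kniefacz and Schuster \cite{KS} for projections of every dimension. To describe these results, let $\mathcal K^i_e$ be the set of origin-symmetric $i$-dimensional convex bodies in $E_i=\R^i\subseteq\R^n$. We write $h(L,\cdot)$ for the support function of $L$ and $\sigma$ for the uniform probability measure on $\Sp$.

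\medskip\noindent{\bf Definition} \emph{For $1\le i\le n-1$, $1\le p<n$, $q>0$, and $L\in\mathcal K_e^i$, let}
\[
\mathcal E^L_{q,p}(f)=\left(\int_{\SO}\left(\frac{\int_{\R^n}h(\phi L,\nabla f(x))^p\,dx}{\int_{\Sp}h(L,u)^p\,d\sigma(u)}\right)^{-q/p}d\phi\right)^{-1/q}.
\]
\emph{The critical exponent $q^*_{n,p}(L)$ is the supremum of all $q$ such that, for every $f$,}
\begin{equation}\label{mainineq}
\mathcal E^L_{q,p}(f)\ge a_{n,p}\,\|f\|_{p^*}.
\end{equation}

Here $h(\phi L,\nabla f)$ is a norm of the projection $\nabla f|\phi E_i$, and every norm on $\R^i$ occurs. The quantity $\mathcal E^L_{q,p}(f)$ decreases in $q$ and is at most $\|\nabla f\|_p$, with equality for radial $f$. Thus \eqref{mainineq} is sharp whenever it holds, it implies \eqref{sob}, and it becomes stronger as $q$ grows. For $q<q^*_{n,p}(L)$, its extremals are exactly those of \eqref{sob} (Lemma \ref{reduction}).

The main theorem of \cite{KS} states that $q^*_{n,p}(D^i)\ge n$ for the Euclidean unit ball $D^i$ of $E_i$, and \cite[Theorem 4.1]{KS} extends this to $L^p$ zonoids. The proof applies Jensen's inequality to a representation of $h(L,x)^p$ as a positive mixture of the functions $|x\cdot v|^p$. Such a representation is a serious restriction; for $p=2$ only ellipsoids have one. This leaves two questions, the first of which was posed in \cite[Section 4]{KS}:
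\begin{itemize}
\item Does \eqref{mainineq} hold with $q=n$ for bodies $L$ which are not $L^p$ zonoids?
\item What is the largest admissible exponent $q$?
\end{itemize}
Our answers involve one number attached to $L$. With $\gamma$ the standard Gaussian measure on $E_i$, put
\begin{equation}\label{defM}
M_p(L)=\frac{\int h(L,y)^p\,(y\otimes y-I)\,d\gamma(y)}{p\int h(L,y)^p\,d\gamma(y)},
\end{equation}
and let $m_p(L)$ be the largest eigenvalue of this matrix. It does not depend on $n$. Since $M_p(L)$ is positive definite with trace one,
\begin{equation}\label{mrange}
1/i\le m_p(L)<1\qquad\text{for } i\ge2 .
\end{equation}
If the symmetry group of $L$ acts irreducibly on $E_i$, as for all $\ell_r^i$ balls, then $m_p(L)=1/i$. Our main result determines the critical exponent of every norm to first order.

\begin{main}\label{thm1}
Suppose that $i\ge1$, $p\ge1$, and $0<\eps<1$. There is $n_0=n_0(i,p,\eps)$ such that, for all $n\ge n_0$ and every $L\in\mathcal K_e^i$,
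\[
(1-\eps)\,\frac{n}{m_p(L)}\le q^*_{n,p}(L)\le(1+\eps)\,\frac{n}{m_p(L)}.
\]
\end{main}

No smoothness or zonoid property is assumed. Taking $\eps<1-m_p(L)$ answers the first question in large dimensions.

\begin{maincor}\label{cor}
Suppose that $i\ge2$, $p\ge1$, and $L\in\mathcal K^i_e$. For all sufficiently large $n$, inequality \eqref{mainineq} holds with $q=n$, and equality holds precisely for the extremals of \eqref{sob}.
\end{maincor}

For the Euclidean norm the formula $n/m_p(L)$ is exact in every dimension. The following strengthening of \cite[Theorem 1]{KS} is a short consequence of known affine isoperimetric inequalities.

\begin{main}\label{thm3}
Suppose that $1\le i\le n-1$ and $1\le p<n$. Then $q^*_{n,p}(L)\le ni$ for all $L\in\mathcal K^i_e$, and $q^*_{n,p}(D^i)=ni$. For $L=D^i$ and $i\ge2$, inequality \eqref{mainineq} holds with $q=ni$ and has the same extremals as \eqref{sob}.
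\end{main}

When $p=1$, the lower bound of Theorem \ref{thm1} holds up to an absolute factor without any relation between $n$ and $i$.

\begin{main}\label{thm4}
Suppose that $n\ge3$ and $1\le i\le n-1$. If $L\in\mathcal K^i_e$ and $m=m_1(L)$, then
\[
q^*_{n,1}(L)\ge\frac{(n-1)^2}{4(1+(n-3)m)}\ge\frac{n-1}{8m}.
\]
In particular, $q^*_{n,1}(L)>n$ whenever $m=1/i$ and $8\le i<n$.
\end{main}

These results fall short of a complete answer to the first question. We do not know whether $q^*_{n,p}(L)\ge n$ for \emph{all} $n$ and $L$. For fixed $i$ and $p$ and for $n\ge n_0(i,p,\eps)$, the cases left open are bodies with $m_p(L)>1-\eps$; for small $\eps$ these are close to segments.

The closest earlier work beyond \cite{KS} is that of Haddad, Langharst, Putterman, Roysdon, and Ye \cite{HLPRY}. They allow arbitrary $L$, but average over all $n\times i$ matrices instead of isometric embeddings. Mar\'in Sola \cite{MS} extended their Petty inequality to rotation invariant convex measures, following an argument of Milman and Yehudayoff \cite{MY}. We use this symmetrization argument inside the unit ball of the operator norm, most of whose volume lies within $O(1/n)$ of the isometric embeddings. It yields \eqref{mainineq} for a smoothing of $L$ at scale $1/n$. The main task is to remove the smoothing without any loss in the constant. For this we prove a dimension-free bound for the spherical harmonics of an $L^p$ surface area measure in terms of the isoperimetric deficit.

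\section{Background material}

This section collects the results that we quote and reduces \eqref{mainineq} to a statement about convex bodies. Our general reference is \cite{Sch}. We assume $n\ge3$. We write $|K|$ for volume, $\omega_n$ for the volume of the unit ball $\mathbb B^n$, and $\|\cdot\|$ for the Euclidean and the operator norm. The symbols $\E$ and $\PP$ always refer to the Haar probability measure on $\SO$.

Fix $p\ge1$. Let $\mathcal K_*^n$ be the set of origin-symmetric convex bodies of volume $\omega_n$. For $K\in\mathcal K^n_*$, let $\mu_K=S_p(K,\cdot)/(n\omega_n)$ be its normalized $L^p$ surface area measure, so that $\mu_{\mathbb B^n}=\sigma$. For every compact convex set $Z$ containing the origin, Lutwak's variational formula and the $L^p$ Minkowski inequality give
\begin{equation}\label{mink}
\int_{\Sp}h(Z,u)^p\,d\mu_K(u)=\frac{p}{n\omega_n}\lim_{t\to0^+}\frac{|K+_pt\cdot Z|-|K|}{t}\ge\left(\frac{|Z|}{\omega_n}\right)^{p/n},
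\end{equation}
with equality for $Z=K$. In particular, $\mu_K(\Sp)=1+\delta_K$ with $\delta_K\ge0$.

The polar $\Pi_p^\circ K$ of the $L^p$ projection body of $K$ is the unit ball of the norm defined by $\|v\|_*^p=\int|u\cdot v|^p\,d\mu_K(u)/\int|u_1|^p\,d\sigma(u)$. The Busemann--Straus--Grinberg inequality \cite{BS,Gr} and the $L^p$ Petty projection inequality \cite{LYZ00} give
\begin{equation}\label{petty}
\E\left(\frac{\mathrm{vol}_i(\Pi_p^\circ K\cap\phi E_i)}{\omega_i}\right)^{n}\le\left(\frac{|\Pi_p^\circ K|}{\omega_n}\right)^i\le1 .
\end{equation}
If $Z$ is of class $C^2_+$ and $Q(u)$ is the restriction of the Hessian of $h(Z,\cdot)$ to $u^\perp$, the affine isoperimetric inequality \cite[Section 10.5]{Sch} reads
\begin{equation}\label{affiso}
\int_{\Sp}(\det Q)^{n/(n+1)}\,d\sigma\le(|Z|/\omega_n)^{(n-1)/(n+1)}.
\end{equation}
We also need a Brascamp--Lieb inequality of Barthe, Cordero-Erausquin, Ledoux, and Maurey.

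\begin{theorem}[{\cite[Section 3.2]{BCLM}}]\label{BL}
Let $(z_j,v_j)$ be finitely many orthonormal pairs in $\R^n$ and let $d_j>0$. Suppose that, for all skew-symmetric matrices $\Xi$,
\[
\sum\nolimits_j d_j\left(\|\Xi z_j\|^2+\|\Xi v_j\|^2-(\Xi z_j\cdot v_j)^2\right)\le\tfrac12\tr(\Xi^T\Xi).
\]
Then $\E\prod_jf_j(\phi z_j,\phi v_j)^{d_j}\le\prod_j\big(\E f_j(\phi z_j,\phi v_j)\big)^{d_j}$ for all measurable $f_j\ge0$.
\end{theorem}

For an origin-symmetric compact convex set $L\subseteq\R^n$, define
\[
w(L)^p=\int_{\R^n}h(L,x)^p\,d\gamma_n(x)=\kappa\int_{\Sp}h(L,u)^p\,d\sigma(u),\qquad\kappa=\int_{\R^n}\|x\|^p\,d\gamma_n(x),
\]
where $\gamma_n$ is the standard Gaussian measure. If $L\subseteq E_i$, then $w(L)^p=\int h(L,y)^pd\gamma(y)$. For $L\ne\{0\}$ and $K\in\mathcal K^n_*$, put
\[
F_{K,L}(\phi)=\frac{\kappa}{w(L)^p}\int_{\Sp}h(\phi L,u)^p\,d\mu_K(u),\qquad\phi\in\SO.
\]
This function is continuous and positive, $\E F_{K,L}=1+\delta_K$, and $F_{\mathbb B^n,L}=1$.

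\begin{lem}\label{reduction}
Suppose that $1\le p<n$, $q>0$, and $L\in\mathcal K^i_e$.
\begin{enumerate}
\item[(a)] If $\E F_{K,L}^{-q/p}\le1$ for all $K\in\mathcal K^n_*$, then \eqref{mainineq} holds.
\item[(b)] If \eqref{mainineq} holds, then $\E\,w(T\phi L)^{-q}\le w(L)^{-q}$ for all $T\in\mathrm{SL}(n)$.
\item[(c)] If $q<q^*_{n,p}(L)$, then \eqref{mainineq} and \eqref{sob} have the same extremals.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\ne0$. By the convexification theorem of Lutwak, Yang, and Zhang \cite{LYZ06}, extended to $BV$ by Wang \cite{Wa}, there are $K\in\mathcal K_*^n$ and $\lambda>0$ such that $\int g(\nabla f)^p\,dx=\lambda\int g^p\,d\mu_K$ for all even, continuous, $1$-homogeneous $g\ge0$. The sharp anisotropic Sobolev inequality \cite{CNV} states that $\int h(K,\nabla f)^p\,dx\ge a_{n,p}^p\|f\|_{p^*}^p$ for $K\in\mathcal K^n_*$. Hence
\begin{equation}\label{lambda}
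\mathcal E^L_{q,p}(f)=\lambda^{1/p}\big(\E F_{K,L}^{-q/p}\big)^{-1/q},\qquad\lambda^{1/p}\ge a_{n,p}\|f\|_{p^*},
\end{equation}
which proves (a). For (b), take $f=f_0\circ T$ with $f_0$ a radial extremal of \eqref{sob}.

For (c), let $f\neq0$ be extremal in \eqref{mainineq} and let $q<q'<q^*_{n,p}(L)$. Then $\mathcal E^L_{q',p}(f)=\mathcal E^L_{q,p}(f)$, so $F_{K,L}$ is constant. Thus $\mathcal E^L_{q,p}(f)=\|\nabla f\|_p$, and $f$ is extremal in \eqref{sob}. The converse follows from $\mathcal E^L_{q,p}(f)\le\|\nabla f\|_p$.
\end{proof}

\section{Auxiliary results}

We first study linear images of $L$, then prove the inequality for a smoothing of $L$, and finally establish the variance bound. In this section and in the proof of Theorem \ref{thm1}, the letters $c,C$ denote positive constants depending only on $i$, $p$, and $\eps$, and $n$ is large in terms of these parameters.

Let $L\in\mathcal K^i_e$, and write $h=h(L,\cdot)$, $M=M_p(L)$, $m=m_p(L)$. Gaussian integration by parts gives
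\begin{equation}\label{Mparts}
M=w(L)^{-p}\int h(y)^{p-1}\,\nabla h(y)\otimes y\,d\gamma(y).
\end{equation}
So $\tr M=1$ by Euler's relation. Also $e\cdot Me>0$ for every unit vector $e\in E_i$, because $h^p$ is convex and not affine on lines parallel to $e$. This proves \eqref{mrange}.

\begin{lem}\label{linear}
Let $X$ be an $n\times i$ matrix and $R$ an $i\times i$ matrix.
\begin{enumerate}
\item[(a)] For fixed $L$, $w(XL)$ depends only on $X^TX$, and $w(XL)\le\|X\|\,w(L)$.
\item[(b)] If $\|R\|\le1$, then $w(RL)\ge|\det R|^{m}\,w(L)$.
\item[(c)] If $\|R-I\|\le\frac12$, then $\big|w(RL)/w(L)-1-\tr(M(R-I))\big|\le C\|R-I\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $w(XL)^p$ is the integral of $h^p$ against the centered Gaussian measure with covariance $X^TX$. Since $X^TX\le\|X\|^2I$, Jensen's inequality gives (a).

In (b) we may take $R$ positive semidefinite, with eigenvalues $r_j\le1$. From $h(Ry)\ge\nabla h(y)\cdot Ry$, H\"older's inequality, and \eqref{Mparts}, we get $w(RL)\ge\tr(RM)\,w(L)$. In an eigenbasis of $R$,
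\[
\tr(RM)=\sum r_jM_{jj}\ge\prod r_j^{M_{jj}}\ge(\det R)^m.
\]

For (c), differentiate the Gaussian density with covariance $R^TR$ with respect to $R$. The first derivative at $I$ produces \eqref{defM}. The second derivatives are bounded by $Ce^{-\|y\|^2/5}$, and $\int h^pe^{-\|y\|^2/5}dy\le Cw(L)^p$ by homogeneity.
\end{proof}

Choose the orthonormal basis of $E_i$ so that the John ellipsoid of $L$ is $\mathrm{diag}(a_1,\dots,a_i)D^i$ with $a_1\ge\dots\ge a_i$. Conjugating an upper triangular matrix $T$ by this diagonal matrix replaces $t_{jk}$ by $t_{jk}a_k/a_j$, so it does not increase the Hilbert--Schmidt norm. John's theorem then gives $TL\subseteq i\|T\|L$. Hence
\begin{equation}\label{triang}
|h(AL,\cdot)-h(L,\cdot)|\le i\,\|A-I\|\,h(L,\cdot)\qquad\text{for upper triangular }A.
\end{equation}
This is what makes our estimates uniform in $L$.

The next proposition is proved as in \cite[Theorem 1.1]{MS}. We include the argument because our measure is invariant only under rotations of $\R^n$, not of $\R^{ni}$. Put
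\[
N_K(X)=\Big(\int h(XL,u)^p\,d\mu_K(u)\Big)^{1/p},\qquad\mathcal B=\{X\in\R^{n\times i}:\|X\|\le1\}.
\]

\begin{prop}\label{steiner}
If $K\in\mathcal K^n_*$ and $0<q<ni$, then
$\int_{\mathcal B}N_K^{-q}\,dX\le\int_{\mathcal B}N_{\mathbb B^n}^{-q}\,dX<\infty$.
\end{prop}

\begin{proof}
Fix $\xi\in\Sp$ and write $X=X'+\xi a^T$ with $\xi^TX'=0$ and $a\in\R^i$. Let $(K_t)_{|t|\le1}$ be the volume preserving shadow system along $\xi$ in which $K_1=K$, $K_0$ is the Steiner symmetral, and $K_{-1}$ is the reflection of $K$. If $a_t$ is affine in $t$, then $(X'+\xi a_t^T)L$ is also a shadow system along $\xi$. The $L^p$ sum of two such systems is another one \cite{BC}, and volume is convex along shadow systems \cite[Section 10.4]{Sch}. By \eqref{mink}, $N_{K_t}(X'+\xi a_t^T)^p$ is therefore convex in $t$. Taking $a_1=a$ and $a_{-1}=-b$ gives
\[
N_{K_0}\big(X'+\tfrac12\xi(a-b)^T\big)^p\le\tfrac12N_K(X'+\xi a^T)^p+\tfrac12N_K(X'+\xi b^T)^p.
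\]
The fiber of $\mathcal B$ over $X'$ is convex and symmetric. So, if $\Omega$ is the fiber of $\mathcal B\cap\{N_K\le r\}$, then the fiber of $\mathcal B\cap\{N_{K_0}\le r\}$ contains $\frac12(\Omega-\Omega)$. By the Brunn--Minkowski inequality, Steiner symmetrization does not decrease the volume of $\mathcal B\cap\{N_K\le r\}$.

Along symmetrizations of $K$ converging to $\mathbb B^n$, the norms $N_K$ converge to $N_{\mathbb B^n}$ uniformly on $\mathcal B$. Hence $|\mathcal B\cap\{N_K\le r\}|\le|\mathcal B\cap\{N_{\mathbb B^n}\le r\}|$ for every $r>0$. Now integrate in $r$.
\end{proof}

We regard functions on $E_i$ as functions on $\R^n$ by means of the orthogonal projection.

\begin{prop}\label{smooth}
Suppose that $0<\eps<1$ and $w(L)=1$. Let $\psi=h(L,\cdot)^p$ and $q_1=(1-\eps)n/m$. For large $n$ there is a continuous $p$-homogeneous function $\bar\psi$ on $E_i$ with
\begin{equation}\label{close}
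\int\bar\psi\,d\gamma=1,\qquad|\bar\psi-\psi|\le\frac Cn\,\psi,\qquad\int(\bar\psi-\psi)^2\,d\gamma\le\frac C{n^3},
\end{equation}
such that, for every $K\in\mathcal K^n_*$, the function $\bar F(\phi)=\kappa\int\bar\psi(\phi^{-1}u)\,d\mu_K(u)$ satisfies
\begin{equation}\label{barF}
\E\,\bar F^{-q_1/p}\le1 .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal T$ be the set of upper triangular matrices $B$ with $\|B-I\|\le r$. By \eqref{defM} and \eqref{triang}, we can fix $r=r(i,p,\eps)\le\frac12$ so that $m_p(BL)\le(1+\eps/2)m$ on $\mathcal T$. For a symmetric matrix $W$ with $0<W<I$, let $R$ be the upper triangular matrix with positive diagonal such that $R^TR=I-W$. For $B\in\mathcal T$, let $P_B$ be the probability measure on such $W$ with density proportional to
\begin{equation}\label{density}
\det(I-W)^{(n-i-1)/2}\,\big(w(RBL)/w(BL)\big)^{-q_1}.
\end{equation}
By Lemma \ref{linear}(a) and (b), applied to $BL$, the function \eqref{density} lies between $\det(I-W)^{n/2}$ and $\det(I-W)^{\eps n/5}$. In particular, its integral is at least $cn^{-i(i+1)/2}$.

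Put $\widetilde R=R\,w(BL)/w(RBL)$. We have $\|R-I\|\le C\|W\|$ and $1\le w(BL)/w(RBL)\le\|R^{-1}\|$. Therefore $\|\widetilde R-I\|\le C\|W\|/\det(I-W)$. Using $\det(I-W)\le e^{-\tr W}$ and rescaling $W$ by $n$, we obtain
\begin{equation}\label{moments}
\int\|\widetilde R-I\|^k\,dP_B\le Cn^{-k},\qquad1\le k\le p+1 .
\end{equation}
Thus $B\mapsto(\int\widetilde R\,dP_B)^{-1}$ maps $\mathcal T$ continuously into itself. By Brouwer's theorem it has a fixed point $B$, and $\|B-I\|\le C/n$. For this $B$, consider the random upper triangular matrix
\[
A=RB/w(RBL)=\widetilde RB/w(BL).
\]
It satisfies $w(AL)=1$ and $\int A\,dP_B=\rho I$ for some $\rho>0$, and \eqref{moments} holds with $A$ in place of $\widetilde R$. We define
\[
\bar\psi=\int h(AL,\cdot)^p\,dP_B .
\]

The first two claims in \eqref{close} follow from $w(AL)=1$, \eqref{triang}, and the moment bounds. Next, $|\tr(M(A-I))|\le C\|A-I\|^2$. This follows from Lemma \ref{linear}(c) when $\|A-I\|\le\frac12$, and is trivial otherwise. Integrating gives $|\rho-1|\le Cn^{-2}$. By Jensen's inequality,
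\[
\bar\psi\ge\rho^p\psi\ge(1-Cn^{-2})\psi.
\]
As $\bar\psi-\psi$ has integral zero, it follows that $\int|\bar\psi-\psi|\,d\gamma\le Cn^{-2}$. Since $w(L)=1$, the circumradius of $L$ lies between $c$ and $C$, so $|\bar\psi-\psi|\le C/n$ on the unit sphere of $E_i$. The third claim in \eqref{close} now follows in polar coordinates.

Finally, write $X\in\mathcal B$ as $X=\phi R$, with $\phi\in\SO$ restricted to $E_i$. Lebesgue measure becomes a multiple of $\det(I-W)^{(n-i-1)/2}\,dW\,d\phi$; see \cite[Theorem 2.1.14]{Mu}. For the body $BL$ we have $N_K(\phi R)^p=\kappa^{-1}w(RBL)^pF_{K,AL}(\phi)$. Since $q_1<ni$, Proposition \ref{steiner} for $BL$ says precisely that
\[
\int\E F_{K,AL}^{-q_1/p}\,dP_B\le1.
\]
Because $\bar F=\int F_{K,AL}\,dP_B$, Jensen's inequality gives \eqref{barF}.
\end{proof}

The last lemma uses standard facts on spherical harmonics, for which see \cite{Gro}.

\begin{lem}\label{variance}
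There is an absolute constant $C_0$ with the following property. If $n\ge10$, $K\in\mathcal K^n_*$, and $\nu=\mu_K/(1+\delta_K)$, then, for every $\eta\in C(\Sp)$,
\[
\E\left(\int\eta(\phi^{-1}u)\,d\nu(u)-\int\eta\,d\sigma\right)^2\le C_0\,\delta_K\int\eta^2\,d\sigma .
\]
\end{lem}

\begin{proof}
Write $\delta=\delta_K$. Let $P_k$ be the Legendre polynomial of dimension $n$ and degree $k$, with $P_k(1)=1$, and let $N_k$ be the dimension of the space of spherical harmonics of degree $k$. Put
\[
c_k=\iint P_k(u\cdot v)\,d\nu(u)\,d\nu(v)\in[0,1].
\]
By Schur orthogonality, the left-hand side in the lemma equals $\sum_{k\ge1}c_k\int\eta_k^2\,d\sigma$, where $\eta_k$ is the component of $\eta$ of degree $k$. So it suffices to show that $c_k\le C_0\delta$ for all $k\ge1$.

Suppose that $c_k>0$ and let $Y(u)=\int P_k(u\cdot v)\,d\nu(v)$. By the addition theorem,
\[
|Y|\le\sqrt{c_k},\qquad\int Y\,d\nu=c_k,\qquad\int\|\nabla Y\|^2\,d\sigma=\frac{k(k+n-2)}{N_k}\,c_k\le2c_k,
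\]
where we used $N_k\ge\binom{k+n-2}{k}$. Along great circles, $|Y''|\le k^2\sqrt{c_k}$ by Bernstein's inequality. Set
\[
t=\min\Big\{\frac1{6p},\frac1{2k^2\sqrt{c_k}}\Big\},\qquad\varphi=-tY,\qquad Z=\{x:x\cdot u\le e^{\varphi(u)}\text{ for all }u\in\Sp\}.
\]
Then $|\varphi''|\le\frac12$ along great circles. Since $-\log\cos a\ge a^2/2$ on $[0,\pi/2)$, the radial function $\rho_Z$ of $Z$ satisfies
\begin{align*}
\log\rho_Z(\theta)&=\inf_{u\cdot\theta>0}\big(\varphi(u)-\log(u\cdot\theta)\big)\\
&\ge\varphi(\theta)+\inf_{a\ge0}\Big(\frac{a^2}4-a\|\nabla\varphi(\theta)\|\Big)=\varphi(\theta)-\|\nabla\varphi(\theta)\|^2 .
\end{align*}
By Jensen's inequality, $(|Z|/\omega_n)^{1/n}\ge e^{-2t^2c_k}$. Now \eqref{mink}, together with $e^{-x}\le1-x+x^2$ for $|x|\le1$, gives
\[
e^{-2pt^2c_k}\le(1+\delta)\int e^{-ptY}d\nu\le\exp\big(\delta-ptc_k+p^2t^2c_k\big).
\]
Hence $\delta\ge ptc_k/2$, and therefore
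\begin{equation}\label{low}
c_k\le12\delta+16k^4\delta^2 .
\end{equation}

This settles the case $\delta=0$, and the case $\delta\ge1$ is trivial. Let $0<\delta<1$ and $l=\lceil\delta^{-1/4}\rceil$. For $k\le2l$, the claim follows from \eqref{low}. For $k>2l$, Laplace's formula $P_k(x)=\int_{\mathbb S^{n-2}}(x+\mathrm i\sqrt{1-x^2}\,v_1)^k\,dv$, with $dv$ the uniform probability measure, yields
\[
|P_k(x)|\le G(x):=\int_{\mathbb S^{n-2}}\big(v_1^2+(1-v_1^2)x^2\big)^l\,dv .
\]
Powers of $x$ are nonnegative combinations of Legendre polynomials. Thus $G=\sum_{j\le2l}b_jP_j$ with $b_j\ge0$ and $\sum b_j=G(1)=1$. Moreover, since $n\ge10$,
\[
b_0=\int_{\Sp}(u_1^2+u_2^2)^l\,d\sigma(u)=\frac{l!}{\frac n2(\frac n2+1)\cdots(\frac n2+l-1)}\le\frac{24}{l^4}\le24\delta .
\]
Consequently $c_k\le b_0+\max_{1\le j\le2l}c_j\le C_0\delta$.
\end{proof}

\section{Proofs of the main results}

We begin with Theorem \ref{thm1}. Corollary \ref{cor} follows from it by \eqref{mrange} and Lemma \ref{reduction}(c).

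\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}]
Let $0<\eps<\frac12$, $w(L)=1$, and $K\in\mathcal K_*^n$. Put
\[
s=\frac{(1-2\eps)n}{pm},\qquad s_1=\frac{(1-\eps)n}{pm},\qquad\alpha=\frac s{s_1},\qquad\beta=\frac{1+\alpha}2 .
\]
Then $cn\le s<s_1\le Cn$, and $\alpha<\beta<1$ depend only on $\eps$. Write $F=F_{K,L}$ and $\delta=\delta_K$. By Lemma \ref{reduction}(a), it suffices to prove that $\E F^{-s}\le1$.

Take $\bar F$ from Proposition \ref{smooth}, and let $X=\bar F^{-s_1}$ and $D=\bar F-F$. Then
\begin{equation}\label{known}
\E X\le1,\qquad\E D=0,\qquad|D|\le CF/n .
\end{equation}

\emph{Case 1: $\delta$ is large.} The body $L$ contains a segment $[-ce,ce]$ with $\|e\|=1$, and $\kappa\ge cn^{p/2}$. Thus
\[
F(\phi)\ge c\int|\sqrt n\,u\cdot\phi e|^p\,d\mu_K(u).
\]
For fixed $u$, we have $\PP(\sqrt n\,|u\cdot\phi e|<t)\le t$. By Markov's inequality, with probability at least $1-2t$, half of the mass of $\mu_K$ lies in $\{u:\sqrt n\,|u\cdot\phi e|\ge t\}$. Hence $\PP(F<3)\le C\delta^{-1/p}$. Since $F^{-s}\le CX^\alpha$ by \eqref{known}, H\"older's inequality gives
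\[
\E F^{-s}\le3^{-s}+C\,\PP(F<3)^{1-\alpha}.
\]
This is less than $1$ if $\delta\ge\delta_1$, for a suitable $\delta_1=\delta_1(i,p,\eps)$.

\emph{Case 2: $\delta\le\delta_1$.} Every $p$-homogeneous function $\eta$ on $E_i$ satisfies $\int(\kappa\eta)^2d\sigma\le\int\eta^2d\gamma$, because $\kappa^2\le\int\|x\|^{2p}d\gamma_n$. So Lemma \ref{variance} and \eqref{close} yield
\begin{equation}\label{L2}
\E(F-1)^2+\E(\bar F-1)^2\le C\delta,\qquad\E D^2\le C\delta n^{-3}.
\end{equation}
Consider the gain $\Delta=1-\E X^\beta$. It equals
\[
\beta\,\E(1-X)+\E\big(\beta X+1-\beta-X^\beta\big).
\]
Both terms are nonnegative, and $\beta x+1-\beta-x^\beta\ge c(1-x)^2/(1+x)$ for $x>0$. Therefore
\begin{equation}\label{gain}
\E(1-X)\le C\Delta,\qquad\E\,\frac{(1-X)^2}{1+X}\le C\Delta .
\end{equation}

We first show that the gain controls the deficit. By concavity of $y\mapsto y^{1/s_1}$,
\[
\bar F-1\le\frac1{s_1}\Big(\frac1X-1\Big)=\frac1{s_1}\Big(1-X+\frac{(1-X)^2}X\Big).
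\]
Since $1-X>0$ on $\{X\le\frac12\}$, \eqref{gain} shows that the integral of $\bar F-1$ over $\{X>\frac12\}$ is at most $C\Delta$. Also $\PP(X\le\frac12)\le C\Delta$. By the Cauchy--Schwarz inequality and \eqref{L2},
\[
\delta=\E(\bar F-1)\le C\Delta+C\sqrt{\delta\Delta},
\]
and so
\begin{equation}\label{deltagain}
\delta\le C\Delta .
\end{equation}

Now let $\vartheta=\alpha/\beta<1$. Young's inequality and the bound $s|D|/F\le C$ give
\begin{align*}
F^{-s}=X^\alpha\Big(1+\frac DF\Big)^s&\le\vartheta X^\beta+(1-\vartheta)\exp\Big(\frac s{1-\vartheta}\,\frac DF\Big)\\
&\le\vartheta X^\beta+1-\vartheta+s\,\frac DF+Cn^2\frac{D^2}{F^2}.
\end{align*}
As $\E D=0$, we obtain
\[
\E F^{-s}\le1-\vartheta\Delta+\E H,\qquad H=s\,\frac{D(1-F)}F+Cn^2\frac{D^2}{F^2}.
\]
By \eqref{L2}, the integral of $H$ over $\{F\ge\frac12\}$ is at most $C\delta n^{-1/2}$. On $\{F<\frac12\}$ we have $H\le C$ by \eqref{known}. On this set $\bar F<\frac23$, that is, $X>(3/2)^{s_1}$. By \eqref{gain}, it therefore has probability at most $C(2/3)^{s_1}\Delta$. Together with \eqref{deltagain}, this shows that
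\[
\E F^{-s}\le1-\big(\vartheta-Cn^{-1/2}-C(2/3)^{s_1}\big)\Delta\le1
\]
for all large $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm1}]
Let $w(L)=1$ and $q=(1+\eps)n/m\le2in$. Fix $\xi\in\Sp$, define $t\in(0,1)$ by $1-t^2=1/(1+\eps)$, and let
\[
T=t^{-1/n}\big(I-(1-t)\,\xi\otimes\xi\big)\in\mathrm{SL}(n),\qquad a=(\phi^{-1}\xi)|E_i .
\]
By Lemma \ref{linear}(a), $w(T\phi L)=t^{-1/n}w(RL)$ with $R=(I-(1-t^2)\,a\otimes a)^{1/2}$. Let $e$ be a unit eigenvector of $M$ for the eigenvalue $m$, so that $a\cdot Ma\ge m(a\cdot e)^2$. For $\|a\|\le\frac12$, Lemma \ref{linear}(c) gives
\[
w(T\phi L)^{-q}\ge t^{2i}\exp\Big(\frac n2(a\cdot e)^2-Cn\|a\|^4\Big).
\]
The distribution of $\sqrt n\,a$ is rotation invariant and converges to $\gamma$. Moreover, $\int e^{(y\cdot e)^2/2}d\gamma(y)=\infty$. Restricting to $\sqrt n\,\|a\|\le r$ for arbitrarily large fixed $r$, we see that $\E\,w(T\phi L)^{-q}\to\infty$ as $n\to\infty$, uniformly in $L$. By Lemma \ref{reduction}(b), \eqref{mainineq} fails for this $q$, and hence for all larger $q$.
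\end{proof}

We turn to the two results which hold in every dimension.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $T=t(I-\xi\otimes\xi)+t^{1-n}\,\xi\otimes\xi$ with $t>0$ small, and let $a$ be as in the preceding proof. The event $\|a\|\le t^n$ has probability at least $c_nt^{ni}$, with $c_n>0$ independent of $t$. On this event $w(T\phi L)\le2t\,w(L)$ by Lemma \ref{linear}(a). Letting $t\to0$ in Lemma \ref{reduction}(b) gives $q^*_{n,p}(L)\le ni$.

Now let $L=D^i$ and $K\in\mathcal K^n_*$. By rotation invariance in $E_i$, the value $F_{K,L}(\phi)$ is the mean of $\|v\|_*^p$ over the unit sphere of $\phi E_i$. Jensen's inequality and polar coordinates give
\[
F_{K,L}(\phi)^{-i/p}\le\mathrm{vol}_i(\Pi_p^\circ K\cap\phi E_i)/\omega_i .
\]
By \eqref{petty}, $\E F_{K,L}^{-ni/p}\le1$, and Lemma \ref{reduction}(a) applies.

Suppose that $i\ge2$ and that $f\neq0$ is extremal for $q=ni$. By \eqref{lambda}, equality holds in Jensen's inequality for the associated body $K$ and every $\phi$. Hence $\|\cdot\|_*$ is constant on $\Sp$, and $F_{K,L}$ is constant. We conclude as in Lemma \ref{reduction}(c).
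\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Here $p=1$. Formula \eqref{defM}, read in $\R^n$, extends $M$ by zero on $E_i^\perp$ and depends continuously on $L$. By approximation, it suffices to prove $\E F_{K,L}^{-q}\le1$ when $L$ is an $n$-dimensional origin-symmetric body of class $C^\infty_+$ and
\begin{equation}\label{d}
d:=\frac{2q}{n-1}<\frac{n-1}{2(1+(n-3)m)} .
\end{equation}
Normalize $h=h(L,\cdot)$ by $\int h\,d\sigma=1$. Integration by parts and polar coordinates give
\[
M=\frac1{n-1}\int\nabla^2h\,d\sigma=\int\nabla h(z)\otimes z\,d\sigma(z)=(n+1)\int h(z)\,z\otimes z\,d\sigma(z)-I .
\]
Write $\nabla^2h(z)=\sum_{j<n}r_j(z)\,v_j(z)\otimes v_j(z)$ with orthonormal $v_j(z)\in z^\perp$ and $r_j(z)>0$. Define a probability measure $\tau$ on orthonormal pairs $(z,v)$ by
\[
\int g\,d\tau=\frac1{n-1}\int\sum\nolimits_jr_j(z)\,g(z,v_j(z))\,d\sigma(z).
\]
For skew-symmetric $\Xi$, we have
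\[
\int v\otimes v\,d\tau=M,\qquad\int z\otimes z\,d\tau=\frac{I-M}{n-1},\qquad\int(\Xi z\cdot v)^2d\tau=\frac{\tr(\Xi^T\Xi M)}{n-1}.
\]
The first identity is immediate. The second follows from $\tr\nabla^2h=\Delta_Sh+(n-1)h$ and $\Delta_S(z\otimes z)=2I-2n\,z\otimes z$, where $\Delta_S$ is the spherical Laplacian. The third follows by differentiating the constant function $t\mapsto\int h(e^{t\Xi}z)\,d\sigma(z)$ twice. Consequently,
\begin{align}
\int\big(\|\Xi z\|^2+\|\Xi v\|^2-(\Xi z\cdot v)^2\big)d\tau&=\frac{\tr\big(\Xi^T\Xi\,(I+(n-3)M)\big)}{n-1}\notag\\
&\le\frac{1+(n-3)m}{n-1}\tr(\Xi^T\Xi).\label{BLcond}
\end{align}

Let $F=F_{K,L}$, and define a body $Z$ of class $C^2_+$ by $h(Z,u)=\E[F^{-q-1}h(\phi L,u)]$. With $Q(u)$ as in \eqref{affiso}, put
\[
J(u,v)=(\det Q(u))^{1/(n-1)}\;v\cdot Q(u)^{-1}v,\qquad\Lambda(\phi)=\int J(\phi z,\phi v)\,d\tau(z,v).
\]
The quadratic form $J(u,\cdot)$ on $u^\perp$ has determinant one. Hence $\E\,J(\phi z,\phi v)^{-(n-1)/2}=1$ for every orthonormal pair $(z,v)$. By \eqref{d} and \eqref{BLcond}, Theorem \ref{BL} applies to all sufficiently good finitely supported approximations of $d\cdot\tau$. As $J$ is continuous and positive, we may pass to the limit. With Jensen's inequality, this gives
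\[
\E\Lambda^{-q}\le\E\exp\Big(d\int\log J(\phi z,\phi v)^{-(n-1)/2}\,d\tau\Big)\le1 .
\]
On the other hand, the definitions of $Z$, $\tau$, and $J$ show that $\E[F^{-q-1}\Lambda]=\int(\det Q)^{1/(n-1)}d\sigma$. Since $\frac1{n-1}\le\frac n{n+1}$, \eqref{affiso} bounds this integral by $(|Z|/\omega_n)^{1/n}$. Using \eqref{mink} first and the reverse H\"older inequality last, we arrive at
\[
\E F^{-q}=\int h(Z,u)\,d\mu_K(u)\ge\Big(\frac{|Z|}{\omega_n}\Big)^{1/n}\ge\E[F^{-q-1}\Lambda]\ge\big(\E F^{-q}\big)^{1+1/q}\big(\E\Lambda^{-q}\big)^{-1/q}.
\]
Thus $\E F^{-q}\le1$, which proves the first inequality of the theorem.

The second inequality follows from $m\ge1/(n-1)$. Finally, if $m=1/i\le1/8$, the first bound is at least $2(n-1)^2/(n+5)$, which exceeds $n$ for $n\ge9$.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.
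\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux, and B. Maurey, \emph{Correlation and Brascamp--Lieb inequalities for Markov semigroups}, Int. Math. Res. Not. (2011), 2177--2216; arXiv:0907.2858.
\bibitem{BC} C. Bianchini and A. Colesanti, \emph{A sharp Rogers and Shephard inequality for the $p$-difference body of planar convex bodies}, Proc. Amer. Math. Soc. 136 (2008), 2575--2582.
\bibitem{BS} H. Busemann and E. G. Straus, \emph{Area and normality}, Pacific J. Math. 10 (1960), 35--72.
\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. 182 (2004), 307--332.
\bibitem{Gr} E. L. Grinberg, \emph{Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies}, Math. Ann. 291 (1991), 75--86.
\bibitem{Gro} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.
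\bibitem{HS} C. Haberl and F. E. Schuster, \emph{Affine vs.\ Euclidean isoperimetric inequalities}, Adv. Math. 356 (2019), 106811.
\bibitem{HLPRY} J. Haddad, D. Langharst, E. Putterman, M. Roysdon, and D. Ye, \emph{Higher-order $L^p$ isoperimetric and Sobolev inequalities}, arXiv:2305.17468.
\bibitem{KS} P. Kniefacz and F. E. Schuster, \emph{Sharp Sobolev inequalities via projection averages}, J. Geom. Anal. 31 (2021); arXiv:1911.13075.
\bibitem{LYZ00} E. Lutwak, D. Yang, and G. Zhang, \emph{$L_p$ affine isoperimetric inequalities}, J. Differential Geom. 56 (2000), 111--132.
\bibitem{LYZ02} E. Lutwak, D. Yang, and G. Zhang, \emph{Sharp affine $L_p$ Sobolev inequalities}, J. Differential Geom. 62 (2002), 17--38.
\bibitem{LYZ06} E. Lutwak, D. Yang, and G. Zhang, \emph{Optimal Sobolev norms and the $L^p$ Minkowski problem}, Int. Math. Res. Not. (2006), 62987.
\bibitem{MS} F. Mar\'in Sola, \emph{On general versions of the Petty projection inequality}, arXiv:2503.00949.
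\bibitem{MY} E. Milman and A. Yehudayoff, \emph{Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. 36 (2023), 1061--1101.
\bibitem{Mu} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.
\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.
\bibitem{Wa} T. Wang, \emph{The affine Sobolev--Zhang inequality on $BV(\R^n)$}, Adv. Math. 230 (2012), 2457--2473.
\bibitem{Zh} G. Zhang, \emph{The affine Sobolev inequality}, J. Differential Geom. 53 (1999), 183--202.
\end{thebibliography}

\end{document}
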